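\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf u}
\newcommand{\MO}{\mathcal O}
\newcommand{\MG}{\mathcal G}
\newcommand{\ML}{\mathcal L}
\newcommand{\MN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The asymptotic shape of axially symmetric cavities]
{The asymptotic shape of axially symmetric cavities in subsonic flows with nonzero vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shape at infinity of the cavity behind an arbitrary body of revolution. If the drag is not zero, the radius of the cavity grows like $x^{1/2}(\log x)^{-1/4}$, with an explicit constant and an explicit second term. Levinson obtained this law in 1946 for incompressible potential flow, under a priori hypotheses on the form of the cavity. We remove these hypotheses, and we prove the law for the full Euler system with a subsonic oncoming stream whose core carries vorticity of any size. The proof rests on the variational structure of the stream function formulation. We also prove Garabedian's formulas for the length and the width of a finite cavity at small cavitation number.
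\end{abstract}

\keywords{axially symmetric cavity, free boundary, steady Euler system, vorticity, Levinson's law, Riabouchinsky flow.}
\subjclass[2020]{35Q31, 35R35, 35B40, 76B10, 76G25}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}
A body placed in a fast stream leaves behind it a cavity of constant pressure, bounded by free streamlines. In the plane such flows can be found by conformal mapping, and the cavity behind a body with positive drag opens like a parabola (\cite{BZ,Gi60}). For bodies of revolution this tool is missing. Existence was proved by Garabedian, Lewy and Schiffer (\cite{GLS}) and later by Caffarelli and Friedman (\cite{CF}, see also \cite{Fr}), and uniqueness was studied by Gilbarg (\cite{Gi52}). Alt, Caffarelli and Friedman extended the variational method to subsonic potential flows (\cite{ACF}).

The size of an axially symmetric cavity is the subject of two classical laws. The first, due to Levinson (\cite{Le}) and Gurevich (\cite{Gu}), says that the radius $f(x)$ of an infinite cavity grows like $x^{1/2}(\log x)^{-1/4}$, with a coefficient determined by the drag. Gurevich's derivation is formal. Levinson assumed from the start that $f(x)=x^\nu f_1(x)$ with $\nu<1$ and $xf_1'/f_1\to0$, and he imposed further conditions on $f_1$ to identify the logarithm; see also \cite{BZ,Gi60}. The second law, due to Garabedian (\cite{Ga}), gives the length and the width of a finite cavity when the cavitation number is small. It was obtained by approximating the cavity by a spheroid, and was later refined by formal slender body expansions (\cite{Pe}).

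To our knowledge, neither law has been derived from the free boundary problem alone. One obstacle is that under the natural scaling the cavity collapses onto the axis, and the limit is just the uniform stream. The same loss of information occurs in the blow-up analysis at non-stagnation points of the axis (\cite{VW,DY}).

Li, Shi, Tang and Xie (\cite{LSTX}) found that the stream function equation of a plane compressible flow with vorticity is an Euler--Lagrange equation, and used this to construct jets. Li (\cite{Li}) extended this structure to the axially symmetric full Euler system, and controlled the solution near the axis by comparison with $y^2$, where $y$ is the distance to the axis. In the irrotational case the Lagrangian goes back to Bateman (\cite{Ba}). Here we apply the two ideas of \cite{Li} to the size of cavities. For related recent work, see \cite{Zh} on large scale estimates for plane compressible cavity flows with vorticity, and \cite{WWW} on rotational subsonic flows past a body of revolution without a cavity.

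\subsection{The problem and main results}
Let $x$ be the axial coordinate, $X=(x,y)$, and let $\bu=(u,v)$ consist of the axial and the radial velocity. A steady axially symmetric flow without swirl satisfies
\begin{equation}\label{euler}
\nabla\cdot(y\rho\bu)=0,\qquad
\nabla\cdot(y\rho\,\bu\otimes\bu)+y\nabla p=0,\qquad
\bu\cdot\nabla S=0.
\end{equation}
For a polytropic gas with exponent $\gamma>1$, the entropy function, the Bernoulli function and the Mach number are given by
\[
S=\frac p{\rho^\gamma},\qquad B=\frac{|\bu|^2}2+\frac{\gamma p}{(\gamma-1)\rho},\qquad
M^2=\frac{\rho|\bu|^2}{\gamma p}.
\]
Incompressible fluids are included by setting $S=\rho$, $B=|\bu|^2/2+p/\rho$ and $M=0$.

The oncoming stream is parallel to the axis and has constant pressure $p_\infty$. We regard its density $\bar\rho$ and velocity $\bar u$ as functions of $s=y^2/2$, and assume that
\begin{equation}\label{stream}
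\begin{gathered}
\bar\rho,\bar u\in C([0,\infty))\cap C^1((0,\infty)),\qquad
\bar\rho>0,\quad \bar u>0,\quad \bar M<1\ \text{ on }[0,\infty),\\
(\bar\rho,\bar u)=(\rho_\infty,U)\quad\text{for large }s.
\end{gathered}
\end{equation}
Here $\bar M$ is the Mach number of the stream and $\rho_\infty,U$ are constants. Put $m=\bar\rho\bar u$. The stream function $\psi$ of a flow vanishes on the axis, and where $\psi\ge0$ it defines the label $s$ of the streamline:
\begin{equation}\label{label}
\nabla\psi=(-y\rho v,\,y\rho u),\qquad \psi=\int_0^s m(s')\,ds'.
\end{equation}

\begin{problem}\label{P1}
Find a domain $\MO\subset\{y>0\}$ and a solution $(\rho,\bu,p)\in C^1(\MO)\cap C(\overline\MO)$ of \eqref{euler} with the following properties.
\begin{enumerate}
\item[(1)] $\MO$ lies above a simple piecewise $C^1$ curve which consists of a half-line $\{x\le x_0,\ y=0\}$, a compact arc $\MN$ (the wetted part of the body) and an unbounded arc $\Gamma$ (the free boundary). Outside a bounded set, $\Gamma$ is the graph of a positive function $y=f(x)$ defined for large $x$.
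\item[(2)] The velocity is tangent to $\MN\cup\Gamma$, and $p=p_\infty$ on $\Gamma$.
\item[(3)] Outside a bounded set, $\psi>0$ in $\MO$, and $B$ and $S$ take the values that the oncoming stream has at the same $s$. Moreover
\[
(\rho,u,v,p)(X)-(\bar\rho(s),\bar u(s),0,p_\infty)\to0\qquad\text{as }|X|\to\infty .
\]
\end{enumerate}
\end{problem}

For potential flow, (3) is the usual condition that $\bu\to(U,0)$ at infinity. With $\MN$ oriented from the axis towards $\Gamma$, the drag is
\[
D=2\pi\int_\MN(p-p_\infty)\,y\,dy .
\]

\begin{theorem}\label{T1}
Assume \eqref{stream}. Every solution of Problem \ref{P1} has $D\ge0$, and the following statements hold.
\begin{itemize}
\item[(i)] (Levinson's law) If $D>0$, then as $x\to+\infty$,
\begin{equation}\label{levinson}
f(x)=\Big(\frac{8D}{\pi\rho_\infty U^2}\Big)^{1/4}\frac{x^{1/2}}{(\log x)^{1/4}}
\left(1-\frac18\,\frac{\log\log x}{\log x}+O\Big(\frac1{\log x}\Big)\right).
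\end{equation}
\item[(ii)] (Zero drag) If $D=0$, then $f(x)=O(x^\ep)$ for every $\ep>0$.
\end{itemize}
\end{theorem}

\begin{remark}
No rate of convergence is assumed in (3), and $f$ is not assumed to be monotone or concave. Near the body the flow may be supersonic or contain eddies. The Mach number and the vorticity affect the two explicit terms of \eqref{levinson} only through $D$. If $D>0$ and $f$ is concave, \eqref{levinson} also gives $xf'(x)/f(x)\to1/2$.
\end{remark}

We turn to finite cavities, in the classical setting of incompressible potential flow with unit density and unit velocity at infinity. In Riabouchinsky's model the cavity is closed by a mirror image of the body.

\begin{problem}\label{P2}
Given the cavitation number $\sigma>0$, find an even concave function $f\ge0$, $f\not\equiv0$, on an interval $[-L,L]$, and a potential flow past $\Omega=\{|x|\le L,\ y\le f(x)\}$, with the following properties. The velocity is continuous up to $\pt\Omega$, is tangent to $\pt\Omega$, and tends to $(1,0)$ at infinity. The speed is everywhere at most $q_c=\sqrt{1+\sigma}$, and it equals $q_c$ on the free boundary $\{y=f(x),\ |x|<L-d\}$.
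\end{problem}

Here $d\in[0,L)$ is the axial length of the wetted part $\MN$ of the front body. We write $R=f(0)$ for the radius of the cavity and $D=2\pi\int_\MN(p-p_c)\,y\,dy$ for the drag, where $p_c=p_\infty-\sigma/2$ is the pressure in the cavity.

\begin{theorem}\label{T2}
Consider solutions of Problem \ref{P2} with $\sigma\to0$ and $d/R$ bounded. Then $f(Lx)^2/R^2\to1-x^2$ uniformly on $[-1,1]$, and Garabedian's formulas hold:
\begin{equation}\label{garabedian}
R^2=\frac{2D}{\pi\sigma}\,(1+o(1)),\qquad
L^2=\frac{2D}{\pi\sigma^2}\log\frac1\sigma\,(1+o(1)).
\end{equation}
\end{theorem}

\begin{remark}
The ratio $d/R$ is bounded if the wetted part is fixed. For a flat disc, the case treated in \cite{Ga}, the bound on the speed and the concavity of $f$ hold for every classical solution. Indeed $|\bu|^2$ is subharmonic in space and extends by reflection across the open discs, so its maximum lies on the free boundary. The pressure is then smallest there, and the normal component of the momentum equation gives $f''\le0$.
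\end{remark}

\begin{remark}
Both theorems describe given flows, and we prove no new existence result. For existence we refer to \cite{GLS,CF,Fr,ACF}. Rotational solutions of Problem \ref{P1} arise from irrotational ones, for instance, by the substitution $(\rho,\bu)\mapsto(\lambda(\psi)^{-2}\rho,\lambda(\psi)\bu)$ of Munk and Prim (\cite{MP}), with $\lambda>0$ constant for large $\psi$.
\end{remark}

To prove Theorem \ref{T1} we write the functional of \cite{Li} in the von Mises coordinates $(x,s)$. The free boundary becomes a fixed line, the pressure condition becomes the natural boundary condition, and the vorticity enters only through bounded coefficients which we never differentiate. Invariance under translations in $x$ expresses the drag as a flux of energy. At distance $\ell$ from the body, the weight $1/y$ in the functional gives the region between the cavity and $y=\ell$ the large mass $\log(\ell/f)$. This forces the cross-sectional area of the cavity to be almost affine at the scale $\ell$, and the drag then fixes its slope.

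There are two difficulties. First, we know at the outset only that $0<f=o(x)$. We therefore work with truncations of the unknown, which are supersolutions, and show that the area is asymptotically concave (Proposition \ref{concave}). Comparison with $y^2$ and one further barrier converts this into pointwise bounds (Proposition \ref{uniform}). Second, the Euler--Lagrange equation has a quadratic term which the basic energy estimate allows to be as large as the leading term. We gain a full logarithm on it by subtracting a weighted mean from the unknown (Proposition \ref{affine}).

Section \ref{S2} introduces the streamline coordinates, and Section \ref{S3} gives the variational formulation and its first consequences. The growth of the free boundary is bounded in Section \ref{S4}, and the sharp estimate at one scale is obtained in Section \ref{S5}. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S6} and \ref{S7}. In Sections \ref{S2}--\ref{S6} a solution of Problem \ref{P1} is fixed, and positive constants $c,C$ may depend on it.

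\section{Stream function formulation}\label{S2}

In this section we describe the far field by the displacement of the streamlines.

\subsection{Streamline coordinates}
By \eqref{label}, $\pt_ys=y\rho u/m$, and $\rho u/m\to1$ at infinity. Also $\psi$ vanishes on $\pt\MO$ and is bounded on bounded sets. Hence, for large $R_0$, the functions $(x,s)$ are coordinates outside a bounded part of $\overline\MO$, with range
\[
\Pi=\{(x,s):\ s\ge0,\ \max(|x|,\sqrt s)\ge R_0\}.
\]
We take $R_0$ so large that the oncoming stream is uniform for $s\ge R_0^2$. Let $y=Y(x,s)$ be the streamline with label $s$, and set
\[
h=\frac{Y^2}2-s,\qquad \theta=\frac vu,\qquad \xi=\frac m{\rho u}-1,\qquad
P=p-p_\infty,\qquad T=mv .
\]
Subscripts $x$ and $s$ denote derivatives in these coordinates, and double integrals are taken with respect to $ds\,dx$ unless stated otherwise. Then
\begin{equation}\label{kin}
Y_x=\theta,\qquad h_x=Y\theta,\qquad h_s=\xi,\qquad -s\le h\le\frac{Y^2}2 .
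\end{equation}
On the line $s=0$ we have
\[
h(x,0)=0\quad(x\le-R_0),\qquad h(x,0)=A(x):=\frac{f(x)^2}2\quad(x\ge R_0).
\]
The functions $\theta,\xi,P$ tend to zero at infinity. In particular $f'\to0$, so that
\begin{equation}\label{Astar}
A^*(\ell):=\max\Big\{1,\ \sup_{R_0\le x\le\ell}A(x)\Big\}=o(\ell^2)\qquad\text{as }\ell\to\infty .
\end{equation}

\begin{lemma}\label{state}
If $R_0$ is large, then in $\Pi$ the quantities $P$, $\rho$ and $u$ are functions of $(s,\theta^2,\xi)$, smooth in $(\theta^2,\xi)$ uniformly in $s$, and
\begin{equation}\label{expand}
P=b(s)\xi+O(\xi^2+\theta^2),\qquad T=mu\,\theta,\qquad mu=\bar\rho\bar u^2+O(|\xi|+\theta^2),
\end{equation}
where $b=\bar\rho\bar u^2/(1-\bar M^2)$. Moreover $|\theta|+|\xi|\le1/2$, and
\begin{equation}\label{coercive}
\lambda T\theta+P\xi\ge c(\lambda\theta^2+\xi^2)\qquad\text{for all }\lambda\ge\tfrac12 .
\end{equation}
\end{lemma}

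\begin{proof}
For fixed $s$ the values of $B$ and $S$ are given. Thus $\rho$ and $q=|\bu|$ are smooth functions of $P$ near $0$, with $\pt_Pq=-1/(\rho q)$ and $\pt_P\rho=M^2/q^2$. Since $u=q/\sqrt{1+\theta^2}$, the definition of $\xi$ reads
\begin{equation}\label{mass}
\frac m{\rho q}=\frac{1+\xi}{\sqrt{1+\theta^2}}.
\end{equation}
At $P=0$ the left side equals $1$ and has derivative $1/b(s)$. The pairs $(\bar\rho,\bar u)$ range over a compact set of subsonic states, so the inverse function theorem applies uniformly in $s$ and gives \eqref{expand}. Hence $T\theta\ge c\theta^2$ and $P\xi\ge c\xi^2-C|\xi|\theta^2$, and \eqref{coercive} follows after enlarging $R_0$.
\end{proof}

\subsection{The equation outside the rotational core}
Let $\MO'=\{s>R_0^2\}\subset\MO$ and $h^0(x)=h(x,R_0^2)$. We write $\tilde h$ for $h$ regarded as a function of $(x,y)$, so that
\begin{equation}\label{grad}
\nabla\tilde h=\frac y{1+\xi}\,(\theta,\xi).
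\end{equation}
In $\MO'$ both $B$ and $S$ are constant and $u\neq0$. The momentum equation then shows that the flow is irrotational there, that is, $\nabla\cdot(\nabla\psi/(\rho y))=0$. In nondivergence form this is $\ML\psi=0$, where
\[
\ML=\mathfrak a_{ij}\pt_{ij}-\frac{\mathfrak a_{i2}}y\,\pt_i,\qquad
(\mathfrak a_{ij})=I+\frac{M^2}{1-M^2}\,\frac{\nabla\psi\otimes\nabla\psi}{|\nabla\psi|^2},
\]
with $(\pt_1,\pt_2)=(\pt_x,\pt_y)$ and summation over repeated indices. This is the operator used near the axis in \cite[Appendix]{Li}. It annihilates $y^2$ whatever the coefficients are. Since $s$ is an affine function of $\psi$ in $\MO'$, it follows that
\begin{equation}\label{Lh}
\ML\tilde h=0\qquad\text{in }\MO'.
\end{equation}
At infinity $(\mathfrak a_{ij})\to\operatorname{diag}(1,\beta^{-2})$, where $\beta^2=1-\bar M(\infty)^2$. By enlarging $R_0$ we make the coefficients as close to these constants as we wish throughout $\MO'$.

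\begin{lemma}\label{outer}
If $R_0$ is large, then $h\ge-R_0^2$ in $\Pi$. If moreover $h^0(x)\le k(1+|x/\ell|^{3/2})$ for all $x$ and some $k,\ell>0$, then $\tilde h\le Ck(1+|X/\ell|^{3/2})$ in $\MO'$, with $C$ independent of $k$ and $\ell$.
\end{lemma}

\begin{proof}
Integrating \eqref{grad} in $y$ gives $\tilde h(x,y)-h^0(x)=o(y^2)$ as $|X|\to\infty$ in $\MO'$. So for each $\ep>0$ the inequality $|\tilde h-h^0|\le\ep y^2$ holds on $\pt\MO'$ and outside a bounded set. Since $h^0\ge-R_0^2$, the minimum principle gives $\tilde h+\ep y^2\ge-R_0^2$ in $\MO'$, and we let $\ep\to0$. For $s\le R_0^2$ the lower bound is contained in \eqref{kin}.

Put $\varrho=(x^2+\beta^2y^2)^{1/2}$ and $W=\varrho^{3/2}+4\beta y\varrho^{1/2}$. The operator $\ML_\infty$ with the limiting coefficients satisfies
\[
\ML_\infty W=\frac34\varrho^{-1/2}-\frac{4\varrho^{1/2}}{\beta y}+3\beta y\varrho^{-3/2}
\le-\frac{\varrho^{1/2}}{4\beta y}.
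\]
As $|\nabla^2W|+|\nabla W|/y\le C\varrho^{1/2}/y$, we have $\ML W\le0$ in $\MO'$ for large $R_0$. Since $W\ge|x|^{3/2}$, the maximum principle gives $\tilde h\le k(1+\ell^{-3/2}W)+\ep y^2$ for every $\ep>0$.
\end{proof}

\section{Variational formulation for the cavity problem}\label{S3}

In this section we derive the weak form of the problem, a formula for the drag, and two basic estimates.

\subsection{The Lagrangian and the drag}
In physical variables, the density of the functional of \cite{Li} in the subsonic flow region is $y(P+\rho q^2)$. Since $y\,dy=(1+\xi)\,ds$ at fixed $x$, it becomes, after subtraction of a function of $s$ alone,
\[
\MG(s,\theta,\xi)=m\big(q\sqrt{1+\theta^2}-\bar u\big)+P(1+\xi).
\]
By \eqref{mass} the right side is stationary with respect to $P$. Hence $\pt_\theta\MG=T$ and $\pt_\xi\MG=P$. The density associated with translations in $x$ is
\[
e:=\theta\,\pt_\theta\MG-\MG=-m(u-\bar u)-P(1+\xi).
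\]
From $\MG(s,0,0)=0$ and \eqref{expand} we obtain
\begin{equation}\label{e}
e=\tfrac12T\theta+O(\xi^2+\theta^4).
\end{equation}
A variation $\zeta$ of $h$ changes $\theta$ by $(\zeta/Y)_x$ and $\xi$ by $\zeta_s$. The next lemma therefore says that $h$ is a critical point of $\iint\MG$, with no constraint on the free boundary.

\begin{lemma}
Let $\zeta$ be a Lipschitz function with compact support in $\{x>R_0,\ s\ge0\}$. Then
\begin{equation}\label{weak}
\iint T\Big(\frac\zeta Y\Big)_x+P\zeta_s=0 .
\end{equation}
The same holds for $\zeta=\eta h$, if $\eta$ is Lipschitz with compact support in $\{x<-R_0,\ s\ge0\}$.
\end{lemma}

\begin{proof}
The radial momentum equation reads $T_x+YP_s=0$. Multiply it by $\zeta/Y$, integrate over $\{s>\ep\}$ and let $\ep\to0$. The boundary term $\int P\zeta\,dx$ tends to zero, because $P=0$ on $\Gamma$ in the first case and $h=0$ on the axis in the second. In the second case $|h|\le s/2$ and $s\le Y^2\le3s$, so the integrand in \eqref{weak} is bounded.
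\end{proof}

\begin{lemma}\label{drag}
Let $\eta(x,s)$ be Lipschitz with bounded support, and equal to $1$ for $\max(|x|,\sqrt s)\le R_0$. Then
\begin{equation}\label{noether}
D=-2\pi\iint_\Pi e\,\eta_x+Ph_x\,\eta_s .
\end{equation}
\end{lemma}

\begin{proof}
Regard $\bar u$ as a function of $\psi$, extended by a constant to $\psi<0$. By \eqref{euler} the field
\[
\mathbf j=y\rho(u-\bar u)\,\bu+(yP,0)
\]
is weakly divergence free in $\MO$. Its normal component vanishes on the axis and on $\Gamma$, and its outward flux through $\MN$ is $D/(2\pi)$. Regard $\eta$ as a function on $\MO$, equal to $1$ on the part not covered by $\Pi$. Then $D=2\pi\iint_\MO\mathbf j\cdot\nabla\eta\,dx\,dy$. We have $\bu\cdot\nabla\eta=u\eta_x$, and the derivative of $\eta$ in $x$ at fixed $y$ is $\eta_x-h_x\eta_s/(1+\xi)$. Together with $y\,dy=(1+\xi)\,ds$ this gives \eqref{noether}.
\end{proof}

\subsection{Oscillation and energy estimates}
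For a constant $k$, \eqref{kin} gives
\begin{equation}\label{level}
T\Big(\frac{h-k}Y\Big)_x+P(h-k)_s=\Big(1-\frac{h-k}{Y^2}\Big)T\theta+P\xi .
\end{equation}
The first consequence is a maximum principle, which we combine with the classical Courant--Lebesgue argument.

\begin{lemma}\label{CL}
Let $\hat h$ be either $h$ or $\min(h,k)$ for a constant $k$. Let $r,s_*>0$, $x_1-2r>R_0$, and $I=[x_1-2r,x_1+2r]$. Then
\[
\Big(\osc_{[x_1-r,x_1+r]\times[0,s_*]}\hat h\Big)^2
\le Cr\int_I\hat h_x(x,s_*)^2\,dx+\frac{Cs_*}r\iint_{I\times(0,s_*)}\hat h_s^2 .
\]
\end{lemma}

\begin{proof}
Let $Q=[x_-,x_+]\times[0,s_*]$ with $x_->R_0$, and let $\pt'Q$ be the union of its top and its two vertical sides. Let $k'=\max_{\pt'Q}h$, which is positive because $A>0$. Use $(h-k')_+$, extended by zero outside $Q$, in \eqref{weak}. On $\{h>k'\}$ the bracket in \eqref{level} is at least $1/2$, so \eqref{coercive} shows that this test function has zero gradient. Hence $h\le k'$ in $Q$. In the same way $h\ge\min_{\pt'Q}h$ in $Q$, the bracket now being at least $1$. Thus $\osc_Q\hat h=\osc_{\pt'Q}\hat h$.

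Now choose $x_\pm$ with $r\le\pm(x_\pm-x_1)\le2r$ such that
\[
\int_0^{s_*}\hat h_s(x_\pm,s)^2\,ds\le\frac1r\iint_{I\times(0,s_*)}\hat h_s^2,
\]
and apply the Cauchy--Schwarz inequality on each of the three sides.
\end{proof}

For a length $\ell$ and a level $k\in[1,\ell^2]$ we use from now on the notation
\begin{equation}\label{notation}
\begin{gathered}
\chi(s)=\min\Big\{1,\Big(2-\frac s{\ell^2}\Big)_+\Big\},\qquad
d\mu=\frac{\chi^2\,ds}{2(s+k)},\\
\Lambda=\int_0^\infty d\mu=\frac12\log\frac{\ell^2}k+O(1).
\end{gathered}
\end{equation}
We also put $a=\rho_\infty U^2$.

\begin{lemma}\label{energy}
Let $I\subset(0,\infty)$ be a compact interval. For large $\ell$ and $1\le k\le\ell^2$,
\[
\iint_{(\ell I\times(0,2\ell^2))\cap\{h<k\}}
\Big(\frac{s+k}{Y^2}\,\theta^2+\theta^2+\frac{h_x^2}{s+k}+\xi^2\Big)\le C_I\,\frac{k^2\Lambda}\ell .
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a cutoff function which equals $1$ on $\ell I\times[0,2\ell^2]$ and is supported in $\ell I'\times[0,3\ell^2]$, where $I'$ is a slightly larger interval, with $|\eta_x|\le C/\ell$ and $|\eta_s|\le C/\ell^2$. Take $\zeta=-\eta^2(k-h)_+$ in \eqref{weak}. On $\{h<k\}$ the bracket in \eqref{level} is at least $1$, and it equals $(2s+h+k)/Y^2\ge(s+k)/Y^2$. We have $|T|\le C|\theta|$ and $|P|\le C(|\xi|+|\theta|)$, and $(k-h)_+\le Ck$ by Lemma \ref{outer}. So \eqref{coercive} and Young's inequality give
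\[
\iint_{\{h<k\}}\eta^2\Big(\frac{s+k}{Y^2}\theta^2+\theta^2+\xi^2\Big)
\le Ck^2\iint\Big(\frac{\eta_x^2}{s+k}+\eta_s^2\Big)\le C\frac{k^2\Lambda}\ell .
\]
Finally $h_x^2=Y^2\theta^2\le2(s+k)\theta^2$ on $\{h<k\}$.
\end{proof}

\section{Growth of the free boundary}\label{S4}

In this section we show that $A$ is concave at large scales, and deduce uniform estimates for the flow.

\subsection{Asymptotic concavity}

\begin{proposition}\label{concave}
Let $\ell_n\to\infty$, $k_n\ge1$ and $k_n/\ell_n^2\to0$. Then a subsequence of the functions $t\mapsto\min\{A(\ell_nt)/k_n,1\}$ converges locally uniformly on $(0,\infty)$ to a concave function $\alpha$.
\end{proposition}

\begin{proof}
We drop the index $n$ and put $\hat h=\min(h,k)$ and $\ep=\sqrt k/\ell$. Then $|\hat h|\le Ck$ and $\Lambda=\log(1/\ep)+O(1)\to\infty$. Fix a compact interval $I\subset(0,\infty)$.

\emph{Step 1. Compactness.} The integral of $1/(s+k)$ over $(k,\ep\ell^2)$ is at least $\Lambda/2$. By Lemma \ref{energy} there is therefore $s_*\in(k,\ep\ell^2)$ with $\int_{\ell I}\hat h_x(x,s_*)^2dx\le Ck^2/\ell$. If $[t-2\tau,t+2\tau]\subset I$, Lemma \ref{CL} with $r=\tau\ell$ gives
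\[
\osc_{[t-\tau,t+\tau]}\ \min\{A(\ell\,\cdot)/k,1\}\le C\Big(\tau+\frac{\ep\Lambda}\tau\Big)^{1/2}.
\]
Since $\ep\Lambda\to0$, the Arzel\`a--Ascoli argument yields a subsequence with a continuous, locally uniform limit $\alpha$.

For $s\le\ell^2/\Lambda^2$, Lemma \ref{energy} gives $\int_I|\hat h(\ell t,s)-\hat h(\ell t,0)|^2dt\le Ck^2/\Lambda$. The remaining values of $s$ have $\mu$-measure $O(\log\Lambda)$. Hence
\begin{equation}\label{mean}
\frac1{k\Lambda}\int\hat h(\ell t,s)\,d\mu(s)\to\alpha(t)\qquad\text{in }L^2(I).
\end{equation}

\emph{Step 2. A differential inequality.} Let $\varphi\ge0$ be smooth and supported in $I$. Put $\eta=\varphi(x/\ell)\chi^2$ and $\Phi(h)=\min\{1,j(k-h)_+\}$. With $\zeta=\eta\,\Phi(h)$, equation \eqref{weak} becomes
\[
\iint\Phi(h)\Big(\frac TY\eta_x+P\eta_s\Big)
=\iint\eta\Big(\Phi(h)\frac{T\theta}{Y^2}-\Phi'(h)(T\theta+P\xi)\Big)\ge0 .
\]
Letting $j\to\infty$ we find
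\begin{equation}\label{super}
\iint_{\{h<k\}}\frac TY\,\eta_x+P\eta_s\ge0 .
\end{equation}

\emph{Step 3. Passage to the limit.} By Lemma \ref{energy} and the Cauchy--Schwarz inequality, the term with $P$ in \eqref{super} is $O(k\Lambda^{1/2}/\ell)$. For the same reason, for any interval $E\subset(0,2\ell^2)$,
\begin{equation}\label{CS}
\iint_{(\ell I\times E)\cap\{h<k\}}\frac{|\theta|}Y\le Ck\Big(\Lambda\int_E\frac{ds}{s+k}\Big)^{1/2}.
\end{equation}
On $\{h<k\}$ we write
\[
\frac TY-\frac{a\,h_x}{2(s+k)}=\Big(mu-a\,\frac{s+h}{s+k}\Big)\frac\theta Y .
\]
The bracket is bounded, and it tends to zero uniformly for $x\in\ell I$ and $s\ge k\Lambda$. We apply \eqref{CS} to $E=(0,k\Lambda)$ and to $E=(k\Lambda,2\ell^2)$. It follows that the integral of the absolute value of this difference is $o(k\Lambda)$. Thus \eqref{super}, multiplied by $\ell/(ak\Lambda)$, gives
\[
\frac1{k\Lambda}\iint\hat h_x\,\varphi'(x/\ell)\,d\mu\,dx\ge-o(1).
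\]
Integrating by parts in $x$ and using \eqref{mean}, we get $\int\alpha\varphi''\,dt\le0$. So $\alpha$ is concave.
\end{proof}

\subsection{Uniform estimates}
In the rest of this section and in Sections \ref{S5} and \ref{S6}, the level in \eqref{notation} is
\[
k=A^*(\ell).
\]
By \eqref{Astar}, $\Lambda\to\infty$ as $\ell\to\infty$.

\begin{proposition}\label{uniform}
Let $N\ge2$ and let $\ell$ be large. In $\Pi\cap\{|x|\le N\ell,\ s\le2\ell^2\}$ one has
\begin{equation}\label{point}
|h|\le C_Nk,\qquad |\theta|+|\xi|+|P|\le\frac{C_Nk}{s+k}.
\end{equation}
Moreover
\begin{equation}\label{rough}
\int_{\ell/N}^{N\ell}\int_0^{2\ell^2}\Big(\frac{h_x^2}{s+k}+\theta^2+\xi^2\Big)ds\,dx\le C_N\frac{k^2\Lambda}\ell .
\end{equation}
\end{proposition}

\begin{proof}
We claim that $A^*(2\ell)\le2^{3/2}A^*(\ell)$ for large $\ell$. If this fails along a sequence $\ell_n\to\infty$, apply Proposition \ref{concave} with $k_n=A^*(2\ell_n)$. The limit satisfies $\alpha(1)\le2^{-3/2}$, and $\alpha(t_0)=1$ for some $t_0\in[1,2]$. But a nonnegative concave function on $(0,\infty)$ has $\alpha(1)\ge\alpha(t_0)/t_0\ge1/2$. This contradiction proves the claim.

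It follows that $A^*(t\ell)\le Ck(1+t^{3/2})$ for all $t>0$. For $s\le R_0^2$ we have $h\le A^*(|x|)+C$. Lemma \ref{outer} now gives $|\tilde h|\le Ck(1+|X/\ell|^{3/2})$ in $\MO'$. In the region under consideration $|X|\le C_N\ell$, by $|h_s|\le1/2$ and \eqref{Astar}. This proves the first bound in \eqref{point}.

The second bound is trivial for $s\le C_1k$, with any fixed $C_1$. If $C_1$ is large and $s\ge C_1k$, then $y^2$ is comparable to $s$. Also the disc of radius $y/2$ about $(x,y)$ lies in $\MO'$, because $y^2=2R_0^2+2h^0\le C_Nk$ on the relevant part of $\pt\MO'$. The leading coefficients of \eqref{Lh} are uniformly close to constants, so the scaled interior $W^{2,p}$ estimate (\cite[Chapter 9]{GT}) gives $|\nabla\tilde h|\le C_Nk/y$. By \eqref{grad} and \eqref{expand} the second bound follows.

Finally, \eqref{rough} is Lemma \ref{energy} at the level $(C_N+1)k$, which exceeds $h$ in the domain of integration.
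\end{proof}

We shall use twice the following inequality of Hardy type. Let $\varphi(x)$ take values in $[0,1]$ and be supported in $\{R_0\le|x|\le N\ell\}$. Then for every $\tau>0$,
\begin{equation}\label{hardy}
\frac1{\ell^2}\iint\varphi^2\chi^2\,\frac{(h(x,s)-h(x,0))^2}s
\le\tau\iint\varphi^4\chi^2\xi^2+C_{N,\tau}\frac{k^2}\ell .
\end{equation}
Indeed $|h(x,s)-h(x,0)|$ is at most $C_Nk$, and for $s\le\ell^2$ it is also at most $\sqrt s\,\|\chi\xi\|_{L^2(ds)}$. So the integral in $s$ on the left is at most $C_N\varphi^2k(\ell\|\chi\xi\|_{L^2(ds)}+k)$, and Young's inequality gives \eqref{hardy}.

\begin{lemma}\label{local}
For large $\ell$,
\begin{equation}\label{Dlocal}
D=\frac{2\pi}\ell\int_\ell^{2\ell}\int_0^\infty e\,\chi^2\,ds\,dx+O\Big(\frac{k^2}{\ell^2}\Big).
\end{equation}
In particular $|D|\le Ck^2\Lambda/\ell^2$.
\end{lemma}

\begin{proof}
In Lemma \ref{drag} take $\eta=\min\{1,(2-|x|/\ell)_+\}\,\chi^2$. Where $\eta_s\ne0$, \eqref{point} gives $|P|\le Ck/\ell^2$ and $|h_x|\le Ck/\ell$. So the term with $\eta_s$ is $O(k^2/\ell^2)$.

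It remains to bound the contribution of $-2\ell<x<-\ell$. Let $\varphi$ equal $1$ on this interval and be supported in $[-3\ell,-\ell/2]$, with $0\le\varphi\le1$ and $|\varphi'|\le C/\ell$. Take $\zeta=\varphi^4\chi^2h$ in \eqref{weak}. Here $Y^2\ge s$ and $h(x,0)=0$. By \eqref{level} at level zero, \eqref{coercive}, \eqref{point} and Young's inequality,
\[
\iint\varphi^4\chi^2(\theta^2+\xi^2)\le\frac C{\ell^2}\iint\varphi^2\chi^2\frac{h^2}s+C\frac{k^2}\ell .
\]
By \eqref{hardy} the left side is at most $Ck^2/\ell$. Since $|e|\le C(\theta^2+\xi^2)$, this proves \eqref{Dlocal}. The last assertion follows from \eqref{rough}.
\end{proof}

\section{Fine properties of the free boundary}\label{S5}

In this section we remove the logarithm from \eqref{rough} by subtracting a function of $x$ from $h$. As a result $A$ is affine up to a relative error $1/\Lambda$, and its slope is determined by the drag.

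\begin{proposition}\label{affine}
Assume that $A$ is unbounded. Let $N\ge2$, $c_*>0$ and $I_j=[\ell/(jN),jN\ell]$. There are constants $\ell_*$ and $C$, depending on $N$ and $c_*$, with the following property. If $\ell\ge\ell_*$ and $A\ge c_*k$ on $I_4$, then there is a number $V$ with $|V|\le Ck/\ell$ such that
\begin{gather}
|A(x)-A(\ell)-V(x-\ell)|\le\frac{Ck}\Lambda\qquad\text{for }x\in I_1,\label{Aaffine}\\
|D-\pi a\Lambda V^2|\le\frac{Ck^2}{\ell^2}.\label{DV}
\end{gather}
\end{proposition}

\begin{proof}
We work in $I_4\times[0,2\ell^2]$. There $s+2A\le Y^2\le C(s+k)$, so $Y^2$ is comparable to $s+k$. Put
\[
\kappa=\frac{mu}{Y^2},\qquad\kappa_0=\frac a{2(s+k)},\qquad\text{so that}\quad\frac TY=\kappa h_x .
\]
By \eqref{expand} and \eqref{point}, and because $\bar\rho\bar u^2=a$ for $s\ge R_0^2$,
\begin{equation}\label{kappa}
\frac c{s+k}\le\kappa\le\frac C{s+k},\qquad|\kappa-\kappa_0|\le Cw,\qquad
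\text{where }w:=\frac k{(s+k)^2}.
\end{equation}
Note that $\int_0^\infty w\,ds=1$ and $w\le1/(s+k)$. Define
\[
g(x)=\frac1\Lambda\int h(x,s)\,d\mu(s),\qquad z=h-g .
\]
Then $\int z\,d\mu=0$ for every $x$, and $|z|\le Ck$. By Jensen's inequality and \eqref{rough},
\begin{equation}\label{gprime}
\int_{I_4}g'^2\,dx\le\frac{Ck^2}\ell .
\end{equation}
Since $h\le Y^2/2$, $g\ge-R_0^2$ and $Y^2\ge2c_*k\to\infty$, we also have $z\le\frac35Y^2$ for large $\ell$.

\emph{Step 1. The energy of $z$.} Let $\varphi$ equal $1$ on $I_2$ and be supported in $I_4$, with $0\le\varphi\le1$ and $|\varphi'|\le C/\ell$. Set
\[
E_1=\iint\varphi^4\chi^2\kappa z_x^2,\qquad E_2=\iint\varphi^4\chi^2\xi^2 .
\]
With $\zeta=\varphi^4\chi^2z$, equation \eqref{weak} reads
\[
\iint\chi^2\kappa h_x(\varphi^4z)_x-\varphi^4\chi^2\kappa h_x^2\frac z{Y^2}
+\varphi^4P(\chi^2\xi+2\chi\chi'z)=0 .
\]
In the first term write $\kappa h_x=\kappa z_x+(\kappa-\kappa_0)g'+\kappa_0g'$. The part with $\kappa_0g'$ contributes nothing, because $\kappa_0\chi^2ds=a\,d\mu$ and $\int z\,d\mu\equiv0$. Thus
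\begin{equation}\label{split}
E_1+\iint\varphi^4\chi^2P\xi=J_1-J_2-J_3-J_4,
\end{equation}
where
\begin{align*}
J_1&=\iint\varphi^4\chi^2\kappa h_x^2\frac z{Y^2},&
J_2&=\iint\chi^2(\kappa-\kappa_0)g'(\varphi^4z)_x,\\
J_3&=4\iint\varphi^3\varphi'\chi^2\kappa zz_x,&
J_4&=2\iint\varphi^4\chi\chi'Pz .
\end{align*}

For $J_1$ we use $h_x^2\le\frac43z_x^2+4g'^2$, together with $z_+/Y^2\le\frac35$ and $\kappa z_+/Y^2\le Cw$. By \eqref{gprime},
\[
J_1\le\tfrac45E_1+Ck^2/\ell .
\]
Let $\tau>0$. By \eqref{kappa}, \eqref{gprime} and Young's inequality,
\[
|J_2|\le\tau E_1+C_\tau k^2/\ell .
\]
Since $g$ is the mean of $h$ with respect to $\mu$, we have $\int z^2d\mu\le\int(h-A)^2d\mu$. Hence, by \eqref{hardy},
\[
|J_3|\le\tau E_1+\frac{C_\tau}{\ell^2}\iint\varphi^2\chi^2\frac{(h-A)^2}s
\le\tau(E_1+E_2)+C'_\tau\frac{k^2}\ell .
\]
By \eqref{point}, $|J_4|\le Ck^2/\ell$.

On the left of \eqref{split} we use $P\xi\ge c\xi^2-C|\xi|\theta^2$ and $\theta^2\le C(z_x^2+g'^2)/(s+k)$. In the term with $z_x^2$, the factor $|\xi|$ tends to zero uniformly as $\ell\to\infty$. In the term with $g'^2$ we have $|\xi|/(s+k)\le Cw$. So for large $\ell$,
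\[
\iint\varphi^4\chi^2P\xi\ge cE_2-\tau E_1-Ck^2/\ell .
\]
Choosing $\tau$ small, we obtain $E_1+E_2\le Ck^2/\ell$. With \eqref{gprime} this gives
\begin{equation}\label{sharp}
\int_{I_2}\int_0^\infty\chi^2\Big(\frac{z_x^2}{s+k}+\xi^2+wh_x^2\Big)ds\,dx\le\frac{Ck^2}\ell .
\end{equation}

\emph{Step 2. The mean is almost affine.} For $\phi$ Lipschitz and vanishing outside $I_2$, take $\zeta=\phi(x)\chi^2$ in \eqref{weak}:
\[
a\Lambda\int g'\phi'\,dx=-\iint\chi^2(\kappa-\kappa_0)h_x\phi'
+\iint\phi\Big(\chi^2\frac{\kappa h_x^2}{Y^2}-2\chi\chi'P\Big).
\]
By \eqref{kappa} and \eqref{sharp}, the first term on the right is at most $Ck\ell^{-1/2}\|\phi'\|_{L^2}$. Since $\kappa/Y^2\le Cw/k$, \eqref{sharp} and \eqref{point} bound the second term by
\[
Ck\ell^{-1}\|\phi\|_{L^\infty}\le Ck\ell^{-1/2}\|\phi'\|_{L^2}.
\]
Let $V$ be the average of $g'$ over $I_2$. Then $|V|\le Ck/\ell$, and the choice $\phi'=g'-V$ on $I_2$ yields
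\begin{equation}\label{gV}
\|g'-V\|_{L^2(I_2)}\le\frac{Ck}{\Lambda\sqrt\ell}.
\end{equation}
In particular \eqref{Aaffine} holds with $g$ in place of $A$.

\emph{Step 3. From the mean to the free boundary.} Let $x\in I_1$ and $s\le2\ell^2$, and put $r=\sqrt{s+k}$. Suppose first that $r\le\ell/(4N)$. By \eqref{sharp} and \eqref{gprime} there is $s_*\in[r^2,2r^2]$ with $\int_{I_2}h_x(\cdot,s_*)^2dx\le Ck^2/\ell$. Lemma \ref{CL} and \eqref{sharp} then give
\[
|h(x,s)-A(x)|\le Ck\Big(\frac r\ell\Big)^{1/2}=Ck\Big(\frac{s+k}{\ell^2}\Big)^{1/4}.
\]
For $r>\ell/(4N)$ the same bound follows from \eqref{point}. Integrating it with respect to $\mu$, we find $\Lambda|g(x)-A(x)|\le Ck$. This proves \eqref{Aaffine}.

\emph{Step 4. The drag.} We have $T\theta=\kappa h_x^2$, and $\theta^4\le Cwh_x^2$ by \eqref{point}. So \eqref{e} and \eqref{kappa} give $e=\frac12\kappa_0h_x^2+O(\xi^2+wh_x^2)$. Moreover $\int h_x^2\,d\mu=\Lambda g'^2+\int z_x^2\,d\mu$. Hence \eqref{Dlocal} and \eqref{sharp} yield
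\[
D=\frac{\pi a\Lambda}\ell\int_\ell^{2\ell}g'^2\,dx+O\Big(\frac{k^2}{\ell^2}\Big).
\]
Now \eqref{DV} follows from \eqref{gV} and $|V|\le Ck/\ell$.
\end{proof}

\section{Far field behavior of the cavity}\label{S6}

In this section we pass from one scale to all scales. The first step is an alternative between slow and almost linear growth of $A$.

\begin{lemma}\label{dichotomy}
One of the following statements holds.
\begin{itemize}
\item[(a)] $A^*(2\ell)/A^*(\ell)\to1$ as $\ell\to\infty$.
\item[(b)] There is $c_*>0$ such that, for all large $\ell$, one has $A\ge c_*A^*(\ell)$ on $[\ell/8,8\ell]$ and $A(2\ell)-A(\ell)\ge c_*A^*(\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $A$ is bounded, (a) holds. So assume that $A$ is unbounded, and let $\ell_n\to\infty$. The functions $A(\ell_nt)/A^*(\ell_n)$ are locally bounded by \eqref{point}. We apply Proposition \ref{concave} with $k_n=jA^*(\ell_n)$ for $j=1,2,\dots$ and take a diagonal subsequence. These functions then converge locally uniformly on $(0,\infty)$ to a concave function $\alpha\ge0$, which we call a limit. A limit is either zero or everywhere positive. In the second case it is affine by \eqref{Aaffine}, since $N$ is arbitrary. Thus every limit has the form
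\[
\alpha(t)=c_0+c_1t,\qquad c_0,c_1\ge0,\qquad c_0+c_1\le1,
\]
and $A^*(t\ell_n)/A^*(\ell_n)\to\max\{1,\alpha(t)\}$ for $t\ge1$. If $c_1=0$ for every limit, then (a) holds.

Suppose that some limit has $c_1>0$. For large $t$ it satisfies $\alpha(2t)>\frac32\max\{1,\alpha(t)\}$. Hence there are arbitrarily large $\ell$ with
\begin{equation}\label{fast}
A(2\ell)\ge\tfrac32A^*(\ell).
\end{equation}
A limit taken along scales satisfying \eqref{fast} has $c_0+2c_1\ge\frac32$. Therefore $c_1\ge\frac12\ge c_0$ and
\[
\alpha(4)\ge\tfrac53\alpha(2)=\tfrac53\max\{1,\alpha(2)\}.
\]
By contradiction it follows that, for large $\ell$, \eqref{fast} at $\ell$ implies \eqref{fast} at $2\ell$. So \eqref{fast} holds at all the scales $2^j\ell_0$, $j\ge0$, for some $\ell_0$.

Now let $\alpha$ be any limit. By what we have just shown, there is $t\in[1,2]$ such that $\alpha(2t)\ge\frac32$ and $\alpha(2^{1-i}t)\ge\frac32\alpha(2^{-i}t)$ for all integers $i\ge0$. Letting $i\to\infty$ gives $c_0=0$, and then $c_1\ge\frac38$. As this holds for every limit, (b) follows.
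\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In case (a) of Lemma \ref{dichotomy}, $A^*(\ell)=O(\ell^\ep)$ for every $\ep>0$. Letting $\ell\to\infty$ in Lemma \ref{local} gives $D=0$. It remains to show that case (b) implies $D>0$ and \eqref{levinson}.

In case (b), Proposition \ref{affine} applies with $N=2$ at every large scale. By \eqref{Aaffine} with $x=2\ell$, we have $ck/\ell\le V\le Ck/\ell$. Hence \eqref{Aaffine} and \eqref{DV} become
\begin{equation}\label{two}
A(2\ell)-A(\ell)=\ell V\big(1+O(\Lambda^{-1})\big),\qquad
D=\pi a\Lambda V^2\big(1+O(\Lambda^{-1})\big).
\end{equation}
The second relation shows that $D>0$, and that $k$ is comparable to $\ell\Lambda^{-1/2}$. Inserting this in \eqref{notation} gives $\Lambda=\frac12\log\ell+\frac14\log\Lambda+O(1)$, that is,
\[
\Lambda=\tfrac12\log\ell+\tfrac14\log\log\ell+O(1).
\]
Define
\[
A_0(x)=\Big(\frac{2D}{\pi a}\Big)^{1/2}\frac x{(\log x)^{1/2}}\Big(1-\frac{\log\log x}{4\log x}\Big).
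\]
By \eqref{two}, $A(2\ell)-A(\ell)=A_0(\ell)+O(\ell(\log\ell)^{-3/2})$. A direct computation gives the same expansion for $A_0(2\ell)-A_0(\ell)$. We subtract the two expansions and sum over $\ell=x/2,x/4,\dots$, down to a fixed scale. The result is
\[
A(x)=A_0(x)+O\big(x(\log x)^{-3/2}\big).
\]
Since $f=\sqrt{2A}$ and $a=\rho_\infty U^2$, this is \eqref{levinson}.
\end{proof}

\section{Finite cavities with small cavitation number}\label{S7}

In this section we consider a solution of Problem \ref{P2} with $\sigma\le1$. The mean of the displacement with respect to $dy/y$ is again the main quantity, and for incompressible potential flow it obeys an exact identity. We return to the variables $(x,y)$ and put
\[
h=\frac{y^2}2-\psi,\qquad K(x)=\int_{f(x)}^\infty h(x,y)\,\frac{dy}y,\qquad
\ML_0=\pt_x^2+\pt_y^2-\frac1y\pt_y .
\]
Then $\nabla h=y(v,1-u)$ and $\ML_0h=0$ in the fluid, and $h=y^2/2$ on the body and on the axis. Let $x+\phi$ be the velocity potential, with $\phi\to0$ at infinity. There is no flux through the body, so $\nabla\phi=O(|X|^{-3})$ and $h=O(|X|^{-1})$. By the maximum principle, $h$ is even in $x$ and
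\begin{equation}\label{hbound}
0\le h\le\tfrac12\min\{y^2,R^2\}.
\end{equation}

\begin{lemma}\label{finite}
For small $\sigma$ one has $R^2\le C\sigma L^2$ and $h\le2R^2L/y$. Moreover
\begin{gather}
K(0)-K(x)=\tfrac12(q_c-1)x^2+O(R^2)\qquad\text{for }|x|\le L-d,\label{K}\\
\frac{2D}\pi=\sigma f(x)^2+2\int_{f(x)}^\infty\big(v^2-(u-1)^2\big)\,y\,dy\qquad\text{for }|x|<L-d .\label{force}
\end{gather}
All constants are absolute.
\end{lemma}

\begin{proof}
Let $L_1=\max\{L,R\}$. The stream function of a source and a sink,
\[
Z=\frac{x+L_1}{\sqrt{(x+L_1)^2+y^2}}-\frac{x-L_1}{\sqrt{(x-L_1)^2+y^2}},
\]
satisfies $\ML_0Z=0$ and $0\le Z\le2L_1/y$, and $Z\ge1/\sqrt2$ on the body. Hence $h\le R^2Z\le2R^2L_1/y$. On the other hand, $u\le q_c$ gives $h(0,y)\ge\frac12R^2-\frac12(q_c-1)y^2$. At $y=8L_1$ these two bounds yield $R^2\le C\sigma L_1^2$. For small $\sigma$ this forces $L_1=L$, and the first two assertions follow.

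Since $h=f^2/2$ on the free boundary,
\[
\Big(K+\frac{f^2}4\Big)'=\int_f^\infty v\,dy=-\phi(x,f(x))=x-q_c\int_0^x\sqrt{1+f'^2}\,dt .
\]
Here we used $\phi(0,\cdot)=0$ and the fact that the speed on the free boundary is $q_c$. Integrating once more, we get for $x\ge0$
\[
K(0)-K(x)=\frac{q_c-1}2x^2+q_c\int_0^x(x-t)\big(\sqrt{1+f'^2}-1\big)dt-\frac{R^2-f(x)^2}4 .
\]
By concavity $(x-t)|f'(t)|\le f(t)$. So the integral lies between $0$ and $\frac12\int_0^xf|f'|\,dt\le R^2/4$, which proves \eqref{K}.

Finally, consider the field $\mathbf j$ from the proof of Lemma \ref{drag}, with $\rho=\bar u=1$. By Bernoulli's law its axial component is $\frac12y((u-1)^2-v^2)$. Its flux out of the fluid through the part of $\pt\Omega$ upstream of the section $x$ is $D/(2\pi)-\sigma f(x)^2/4$. The divergence theorem upstream of this section gives \eqref{force}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
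Put $\ep=R/L$ and $\Lambda=\log(1/\ep)$. By Lemma \ref{finite}, $\ep\to0$. We rescale by setting
\[
H(x,y)=\frac{2h(Lx,Ly)}{R^2},\qquad F_\sigma(x)=\frac{f(Lx)^2}{R^2},\qquad
\mathcal K(x)=\frac{2K(Lx)}{R^2}=\int_{\ep\sqrt{F_\sigma}}^\infty H\,\frac{dy}y .
\]
Then $\ML_0H=0$ and $0\le H\le\min\{1,\,y^2/\ep^2,\,4/y\}$, and $H=F_\sigma$ on the graph $y=\ep\sqrt{F_\sigma}$. The free boundary ends at $x_*=1-d/L=1-O(\ep)$, and \eqref{K} becomes
\begin{equation}\label{Kscaled}
\mathcal K(0)-\mathcal K(x)=\frac{q_c-1}{\ep^2}\,x^2+O(1)\qquad\text{for }|x|\le x_* .
\end{equation}
It suffices to prove the theorem along a subsequence of any given sequence. The functions $\sqrt{F_\sigma}$ are concave, with $1-|x|\le\sqrt{F_\sigma}\le1$. So we may assume that $F_\sigma\to F$ locally uniformly on $(-1,1)$.

\emph{Step 1. The limit is a parabola.} Fix $x_1\in(-1,1)$ and $\delta>0$. Choose $r\in(0,1-|x_1|)$ such that $|F_\sigma(x)-F(x_1)|\le\delta$ for $|x-x_1|\le r$ and small $\sigma$. The function $(x-x_1)^2+2y$ is a supersolution of $\ML_0$ for $y\le1$. The maximum principle in the fluid part of $\{|x-x_1|<r,\ y<1\}$ gives
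\[
|H-F(x_1)|\le\delta+r^{-2}\big((x-x_1)^2+2y\big).
\]
Since $\delta$ is arbitrary,
\begin{equation}\label{logmean}
\frac1\Lambda\int_{\ep\sqrt{F_\sigma(x_1)}}^2|H(x_1,y)-F(x_1)|\,\frac{dy}y\to0,
\qquad\text{and hence}\qquad\frac{\mathcal K(x_1)}\Lambda\to F(x_1).
\end{equation}
By \eqref{Kscaled}, the limit $\nu=\lim(q_c-1)/(\ep^2\Lambda)$ exists, and
\begin{equation}\label{nu}
F(x)=1-\nu x^2,\qquad0\le\nu\le1,\qquad\frac{\mathcal K(x_*)}\Lambda\to1-\nu .
\end{equation}

\emph{Step 2. The parabola closes at the ends.} Fix $\delta\in(0,1)$. As $F_\sigma$ is nonincreasing on $[0,1]$, there is $r\in(0,1)$ such that $F_\sigma\le1-\nu+\delta$ on $[1-r,1]$ for small $\sigma$. Let
\[
Z_1=\frac12\Big(1+\frac{x_2-x}{\sqrt{(x_2-x)^2+y^2}}\Big),\qquad x_2=1+\frac\ep\delta .
\]
Then $\ML_0Z_1=0$ and $Z_1\ge0$. On the body $y\le\ep\le\delta(x_2-x)$, so $Z_1\ge1-\delta$ there. The maximum principle in the fluid part of $\{|x-1|<r,\ y<1\}$ gives
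\[
H\le(1-\nu)Z_1+2\delta+r^{-2}\big((x-1)^2+2y\big).
\]
At $x=x_*$ we have $Z_1\le\frac12+C_\delta\ep/y$. We integrate with respect to $dy/y$ over $(\ep,1)$. The ranges $y<\ep$ and $y>1$ contribute $O(1)$ to $\mathcal K(x_*)$. By \eqref{nu} we obtain $1-\nu\le\frac12(1-\nu)+2\delta$, and therefore $\nu=1$.

Thus $F=1-x^2$, and by monotonicity the convergence is uniform on $[-1,1]$. Moreover $\nu=1$ means that
\begin{equation}\label{sigma}
\sigma=2\ep^2\Lambda\,(1+o(1)),\qquad\text{and hence}\qquad
\frac{L^2}{R^2}=\frac1\sigma\log\frac1\sigma\,(1+o(1)).
\end{equation}

\emph{Step 3. The drag.} By \eqref{force} and \eqref{sigma},
\begin{equation}\label{last}
\Big|\frac{2D}{\pi\sigma R^2}-F_\sigma(x)\Big|\le\frac C\Lambda\int_{\ep\sqrt{F_\sigma(x)}}^\infty|\nabla H|^2\,\frac{dy}y .
\end{equation}
For $y\ge1$ interior estimates give $|\nabla H|\le Cy^{-2}$, so this range contributes $O(1/\Lambda)$. Fix $\delta\in(0,1/4)$. By concavity, for $|x|\le2\delta$ and small $\sigma$,
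\[
|F_\sigma'(x)|\le\frac2\delta\Big(1-\sqrt{F_\sigma(3\delta)}\Big)\le C\delta .
\]
Let $\eta$ be a cutoff function which equals $1$ on $\{|x|\le\delta,\ y\le1\}$ and is supported in $\{|x|\le2\delta,\ y\le2\}$. The function $\eta^2(H-F_\sigma)$ vanishes on the free boundary. Testing $\nabla\cdot(\nabla H/y)=0$ with it and integrating over the fluid, we get
\[
\iint\eta^2|\nabla H|^2\,\frac{dx\,dy}y
\le C\iint\big(\eta^2F_\sigma'^2+|\nabla\eta|^2(H-F_\sigma)^2\big)\frac{dx\,dy}y
\le C\delta^3\Lambda+o(\Lambda).
\]
The last step uses \eqref{logmean} and dominated convergence in $x$. Averaging \eqref{last} over $|x|\le\delta$ now gives
\[
\Big|\frac{2D}{\pi\sigma R^2}-1\Big|\le C\delta^2+o(1).
\]
Since $\delta$ is arbitrary, the first formula in \eqref{garabedian} follows. The second follows from the first and \eqref{sigma}.
\end{proof}

\end{document}
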